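\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{reftheo}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\srad}{\mathrm{sec}^{\mathrm{rad}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp conditions for Strichartz estimates]{Sharp conditions for global weighted Strichartz estimates on rotationally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banica and Duyckaerts proved global weighted Strichartz estimates for radial solutions of the Schr\"odinger equation on certain rotationally symmetric manifolds. Assuming only that the negative part of the radial curvature decays quadratically on average, we show that these estimates hold if and only if the volume grows uniformly faster than quadratically. Under a nontrapping condition they extend to all solutions, with an $L^2$ norm in the angle and no loss of derivatives. The decay rate and the angular norm are both optimal. For intermediate and exponential growth, the estimates are characterized by a Hardy inequality. We also prove the classical global Strichartz estimates for nonradial solutions on nontrapping manifolds of polynomial, at least Euclidean, growth. The main tool is a uniform resolvent estimate on the half-line.
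\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of the Schr\"odinger equation
\begin{equation}\label{ls}
i\partial_tu+\Delta_Mu=f,\qquad u(0)=u_0\in L^2(M),
\end{equation}
on a complete manifold $M$ of dimension $n\ge3$. For real $d>2$, a couple $(p,q)$ is called $d$-admissible if
$$p\ge2,\qquad \frac2p=d\sigma,\qquad\text{where }\sigma:=\frac12-\frac1q .$$
On $\RR^n$, any two $n$-admissible couples give a Strichartz estimate \cite{KeTa}
\begin{equation}\label{classical}
\|u\|_{L^{p_1}(\RR,L^{q_1}(M))}\le C\|u_0\|_{L^2(M)}+C\|f\|_{L^{p_2'}(\RR,L^{q_2'}(M))}.
\end{equation}
Such global estimates are known on nontrapping asymptotically conic manifolds \cite{HaZh,BoMi1}. On hyperbolic space \cite{AnPi,IoSt}, and on a class of nontrapping asymptotically hyperbolic manifolds \cite{Ch}, they hold for a larger set of couples. Radial solutions on hyperbolic and Damek--Ricci spaces also gain a weight at infinity \cite{Ba,Pi,BaCaSt}. Much less is known between conic and hyperbolic growth. Our aim is to find out exactly when the gain occurs, and what remains of it for nonradial solutions.

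From now on $M$ is \textbf{rotationally symmetric}: it is $\RR^n$ with a smooth metric $dr^2+\phi(r)^2d\omega^2$, where $\phi(0)=0$, $\phi'(0)=1$ and $\phi>0$ on $(0,\infty)$. Its radial sectional curvature is $\srad=-\phi''/\phi$. We set
$$\tau=\phi^{\frac{n-1}2},\qquad \gamma_d=\frac{\phi^{n-1}}{r^{d-1}},\qquad
\|u\|_{\LL^q}^q=\int_0^\infty\|u(r,\cdot)\|_{L^2(\Sph^{n-1})}^q\,\phi^{n-1}dr .$$
On radial functions the $\LL^q$ norm is a constant multiple of the $L^q(M)$ norm. For $d_j$-admissible couples $(p_j,q_j)$ we study the weighted estimates
\begin{equation}\label{weighted}
\|\gamma_{d_1}^{\sigma_1}u\|_{L^{p_1}(\RR,\LL^{q_1})}\le C\|u_0\|_{L^2(M)}+C\|\gamma_{d_2}^{-\sigma_2}f\|_{L^{p_2'}(\RR,\LL^{q_2'})}.
\end{equation}

Banica and Duyckaerts \cite[Theorem 1]{BaDu} proved \eqref{weighted} for radial solutions and $d_1=d_2=n$ under two assumptions:
\begin{gather}
\label{BD1} r^2\srad\le \tfrac1{2(n-1)}-\delta_0\quad\text{for all }r>0\text{ and some }\delta_0>0,\\
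\label{BD2} \phi\sim Ar^m\text{ at infinity, together with three derivatives},\quad m>\tfrac1{n-1}.
\end{gather}
They asked whether the control of the derivative of the curvature can be removed, whether growth between polynomial and exponential can be treated, and whether the results hold for nonradial solutions when there is no trapping.

Their proof reduces \eqref{ls} to an equation with a potential on $\RR^n$. The same reduction has since been used for wave and Dirac equations \cite{DaZh,BCSZ}. For large potentials of order $r^{-2}$, the criteria of \cite{BPST,BoMi2} restrict the derivative of the potential, hence $\phi'''$. Mizutani \cite{Mi} treated slowly decaying potentials that are positive, repulsive at infinity and satisfy symbol bounds of all orders. This covers radial solutions for some profiles of intermediate growth. We know of no earlier necessary and sufficient condition for \eqref{weighted}, and of no global lossless estimate for general nonradial data when $\phi\sim r^m$ with $m>1$.

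Our first result is the following characterization.

\begin{theo}\label{T1}
Assume that the negative part of the radial curvature satisfies
\begin{equation}\label{curv}
\sup_{R\ge1}\ R\int_R^{2R}(\srad)_-\,dr<\infty .
\end{equation}
Then the following are equivalent.
\begin{itemize}
\item[(a)] Radial solutions satisfy all the estimates \eqref{weighted} with $d_1=d_2=n$.
\item[(b)] There are $c,\delta>0$ such that $\phi(R)^{n-1}\ge c\,(R/r)^{1+\delta}\phi(r)^{n-1}$ for $R\ge r\ge1$.
\item[(c)] Radial solutions satisfy all the estimates \eqref{weighted}, for all $d_1,d_2>2$.
\end{itemize}
If these conditions hold and
\begin{equation}\label{NT}
\inf_{r>0}\ r\phi'(r)/\phi(r)>0,
\end{equation}
then all solutions, radial or not, satisfy \eqref{weighted} for all $d_1,d_2>2$.
\end{theo}

Condition \eqref{NT} is a uniform version of the nontrapping condition $\phi'>0$. When $\phi(r)/r\to\infty$, the weighted estimates become false for nonradial solutions if $\LL^q$ is replaced by $L^q(M)$. The classical estimates, however, survive.

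\begin{theo}\label{T2}
Assume \eqref{NT}, $|\srad|\le Cr^{-2}$, and $\phi(R)/R\ge c\,\phi(r)/r$ for some $c>0$ and all $R\ge r>0$. Then all solutions of \eqref{ls} satisfy \eqref{classical} for all $n$-admissible couples with $(p_1,p_2)\ne(2,2)$. In particular the homogeneous endpoint estimate holds.
\end{theo}

\begin{remark}
Assumption \eqref{BD2} alone implies \eqref{curv} and (b), so \eqref{BD1} is not needed for radial solutions. On the other hand \eqref{BD1} implies \eqref{NT}. Indeed $y=r\phi'/\phi$ satisfies $y(0)=1$ and $ry'=y-y^2-r^2\srad$, so it never reaches $1/2$. Thus on every manifold of \cite[Theorem 1]{BaDu} the estimates \eqref{weighted} hold for nonradial solutions, and Theorem \ref{T2} applies as soon as $m\ge1$.
\end{remark}

\begin{remark}
Conditions \eqref{curv} and (b) are insensitive to the metric on compact sets, and they do not force $\phi$ to behave like a power. For instance $\phi=r^{3+\sin\log\log r}$ at infinity is allowed. Condition \eqref{curv} is automatic when the Ricci curvature is nonnegative.
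\end{remark}

Faster growth is treated in Theorem \ref{T4} and Corollary \ref{Lfun}. They give (c), for example, whenever $\phi$ equals $e^{r^a}$ with $0<a<1$, $e^{(\log r)^2}$ or $e^{r/\log r}$ for large $r$. Proposition \ref{sharp} shows that the weights, the angular norm and the decay rate in \eqref{curv} are optimal, and that $\phi'\ge0$ is necessary in the nonradial case.

Theorem \ref{T1} has the following nonlinear consequence. In \cite{BaDu} the unweighted estimates were obtained for $d<N$.

\begin{corol}\label{NLS}
Assume \eqref{curv} and $\phi\approx r^m$ for $r\ge1$, with $m>1$. Let $N=m(n-1)+1$. Radial solutions satisfy \eqref{classical} for all $d$-admissible couples if and only if $n\le d\le N$. If $4/N\le\alpha\le4/n$, then $i\partial_tu+\Delta_Mu=\pm|u|^\alpha u$ has a global solution scattering in $L^2$ for every small radial $u_0\in L^2(M)$.
\end{corol}

The proofs rest on a result for $H=-\partial_r^2+W+P$ on $L^2(0,\infty)$, defined as a Friedrichs extension. The real potentials $P$ and $W$ satisfy
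\begin{gather}
\tag{H1}\label{H1} \int_R^{2R}|P|\,dr\le \frac{C_P}{R}\quad\text{for all }R>0,\\
\tag{H2}\label{H2} W\ge0\text{ is locally Lipschitz and }-rW'\ge W\,\vartheta(r^2W),\\
\tag{H3}\label{H3} \hh[w]:=\int|w'|^2+(W+P)|w|^2\ge\delta\int\frac{|w|^2}{r^2}\quad\text{for }w\in C_c^\infty(0,\infty).
\end{gather}
Here $\delta>0$, and $\vartheta:[0,\infty)\to(0,\infty)$ is nonincreasing, with $\int_1^\infty\vartheta(t)\,dt/t=\infty$ and $t^\eps\vartheta(t)\to\infty$ for every $\eps>0$. A constant $\vartheta$ is enough for Theorems \ref{T1} and \ref{T2}.

\begin{theo}\label{T3}
Assume \eqref{H1}--\eqref{H3} and let $i\partial_tw-Hw=g$. The following hold, with constants depending only on $C_P$, $\vartheta$, $\delta$ and the exponents.

\noindent i) Smoothing effect: $\|r^{-1}w\|_{L^2L^2}\le C\|w(0)\|_{L^2}+C\|rg\|_{L^2L^2}$.

\noindent ii) Strichartz estimates: for $d_j>2$ and $d_j$-admissible couples $(p_j,q_j)$,
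\begin{equation}\label{half}
\|r^{-(d_1-1)\sigma_1}w\|_{L^{p_1}L^{q_1}}\le C\|w(0)\|_{L^2}+C\|r^{(d_2-1)\sigma_2}g\|_{L^{p_2'}L^{q_2'}} .
\end{equation}
\end{theo}

\begin{remark}
Theorem \ref{T3} also bears on two questions of \cite{BaDu} about $-\Delta+V$ on $\RR^n$. Let $V$ be radial and $C^1$. If $V=O(r^{-2})$ and $-\Delta+V\ge\delta r^{-2}$, then i) holds uniformly on all spherical harmonics, and the argument of \cite[\S3.4]{BaDu} gives all Strichartz estimates. So no repulsion assumption is needed. If instead $V\ge0$ and $(rV)'\le0$ for large $r$, then ii) gives the Strichartz estimates for radial solutions, without any upper bound on $|V'|$.
\end{remark}

The constants in Theorem \ref{T3} do not depend on the size of $W$, so the centrifugal term can be included in $W$. In the proof, \eqref{H3} controls the region where $W+r^{-2}$ is much larger than the energy. Elsewhere we integrate an ODE energy from infinity, a classical device (see for instance \cite{RoTa}), arranged so that $P$ is never differentiated. We then use Kato's smoothing argument \cite{Ka} and a one-dimensional Sobolev embedding. The idea of deducing radial or angularly averaged Strichartz estimates from smoothing comes from the flat case \cite{Vi,FaWa}. For Theorem \ref{T2} we separate an inner and an outer region, as in \cite{StTa,BoMi1}, at a radius that depends on both the energy and the angular momentum.

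Three cases are left open: nonradial solutions when $\phi'\ge0$ but \eqref{NT} fails, the double endpoint in Theorem \ref{T2}, and dimension two.

Section \ref{S2} deduces the weighted estimates from Theorem \ref{T3} and proves their optimality. Theorem \ref{T3} is proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}.

\section{Gains on rotationally symmetric manifolds}\label{S2}

\subsection{Reduction to the half-line}\label{red}
Much as in \cite{Pi,BaDu}, put $w=\tau u$ and $g=\tau f$. On spherical harmonics of degree $\ell$, equation \eqref{ls} becomes $i\partial_tw-H_\ell w=g$, where
$$H_\ell=-\partial_r^2+Q+\frac{\ell(\ell+n-2)}{\phi^2},\qquad
Q=\frac{\tau''}\tau=\frac{n-1}2\frac{\phi''}\phi+\frac{(n-1)(n-3)}4\Big(\frac{\phi'}\phi\Big)^2 .$$
These are Friedrichs extensions, because test functions vanishing near the origin are dense in $H^1(M)$. Near $0$ we have $Q=O(r^{-2})$. Moreover
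$$\|\gamma_d^\sigma u\|_{\LL^q}=\|r^{-(d-1)\sigma}w\|_{L^q_rL^2_\omega},\qquad
\|\gamma_d^{-\sigma}f\|_{\LL^{q'}}=\|r^{(d-1)\sigma}g\|_{L^{q'}_rL^2_\omega}.$$
So the radial case of \eqref{weighted} is \eqref{half} for $H_0$. If \eqref{half} holds for $H_\ell$ uniformly in $\ell$, then \eqref{weighted} holds for all solutions by Minkowski's inequality, since $p_1,q_1\ge2\ge p_2',q_2'$.

For $0\le\sigma<1/2$ and $1/q=1/2-\sigma$ we write
\begin{equation}\label{Z}
\|w\|_{Z_\sigma}=\|r^{\sigma-1}w\|_{L^q(dr)}=\|r^{-1/2}w\|_{L^q(dr/r)},\qquad \|g\|_{Z_\sigma'}=\|r^{1-\sigma}g\|_{L^{q'}(dr)}.
\end{equation}
When $p_1=2$, the left side of \eqref{half} is the norm of $L^2Z_{1/d_1}$. We shall often use the localization identity: if $-w''+(V-z)w=g$ with $V$ real, and $\chi$ is a real Lipschitz cutoff, then
\begin{equation}\label{IMS}
\int|(\chi w)'|^2+(V-\re z)|\chi w|^2=\int\chi'^2|w|^2+\re\int\chi^2g\bar w .
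\end{equation}

The decisive condition will be the Hardy inequality
\begin{equation}\label{Hardy}
\exists\delta>0,\quad\forall u\in C_c^\infty(M),\qquad\int_M|\nabla u|^2-c_0|u|^2\ge\delta\int_M\frac{|u|^2}{r^2}.
\end{equation}
Since $H_\ell\ge H_0$, it is equivalent to $H_0-c_0\ge\delta r^{-2}$. Let $\lambda_0$ be the bottom of the spectrum of $-\Delta_M$, which is also that of $H_0$.

\begin{lemma}\label{nec}
On any rotationally symmetric manifold, {\rm(a)} implies \eqref{Hardy} with $c_0=\lambda_0$.
\end{lemma}

\begin{proof}
Write $Z=Z_{1/n}$. Let $\lambda<\lambda_0$, $g\in C_c^\infty(0,\infty)$ and $w=(H_0-\lambda)^{-1}g$. The double endpoint estimate for $e^{-i\lambda t}w$ on $[0,T]$ reads
$$T^{1/2}\|w\|_Z\le C\|w\|_{L^2}+CT^{1/2}\|g\|_{Z'}.$$
Letting $T\to\infty$ gives $\langle(H_0-\lambda)^{-1}g,g\rangle\le C\|g\|_{Z'}^2$. By Cauchy--Schwarz, $|\langle v,g\rangle|^2\le C\langle(H_0-\lambda)v,v\rangle\|g\|_{Z'}^2$ for $v\in C_c^\infty(0,\infty)$. Hence
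$$\|v\|_Z^2\le C\,\mathfrak q[v],\qquad\text{where }\mathfrak q[v]=\langle(H_0-\lambda_0)v,v\rangle.$$
Take $\chi\in C_c^\infty(-1,1)$ with $\sum_j\chi(\cdot-j)^2=1$ and put $\chi_j=\chi(K^{-1}\log r-j)$. H\"older's inequality in $L^q(dr/r)$ gives
\begin{align*}
\|v/r\|_{L^2}^2&\lesssim K^{2/n}\sum_j\mathfrak q[\chi_jv]=K^{2/n}\Big(\mathfrak q[v]+\sum_j\|\chi_j'v\|_{L^2}^2\Big)\\
&\lesssim K^{2/n}\mathfrak q[v]+K^{2/n-2}\|v/r\|_{L^2}^2 .
\end{align*}
For large $K$ the last term is absorbed.
\end{proof}

\subsection{Global in time estimates}
We first prove a general criterion, and then specialize it.

\begin{theo}\label{T4}
Assume that $\tau''/\tau=c_0+W+P$ on some interval $[r_0,\infty)$, where $c_0$ is a constant and $P$, $W$ satisfy \eqref{H1}, \eqref{H2} on that interval. Then {\rm(a)}, {\rm(c)} and \eqref{Hardy} are equivalent. If they hold together with \eqref{NT}, then all solutions satisfy \eqref{weighted} for all $d_1,d_2>2$.
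\end{theo}

\begin{proof}
Extend $W$ by $W(r_0)r_0^2/r^2$ on $(0,r_0)$, put $P=Q-c_0-W$, and replace $\vartheta$ by $\min(\vartheta,2)$. Then \eqref{H1} and \eqref{H2} hold on $(0,\infty)$, and \eqref{Hardy} is \eqref{H3}. The constant $c_0$ is removed by multiplying $w$ by $e^{ic_0t}$. So Theorem \ref{T3} shows that \eqref{Hardy} implies (c).

If $r\phi'\ge c\phi$, then $U=\ell(\ell+n-2)\phi^{-2}$ satisfies $-rU'\ge2cU$. As $\vartheta$ is nonincreasing, $W+U$ satisfies \eqref{H2} with the function $\min(\vartheta,2c)$, which does not depend on $\ell$. Also \eqref{H3} is preserved. The nonradial statement now follows from \S\ref{red}.

Clearly (c) implies (a). If (a) holds, Lemma \ref{nec} shows that $\lambda_0$ is not an eigenvalue, so it lies in the essential spectrum. By \eqref{formP} below, $H_0\ge c_0-CR^{-2}$ on functions supported in $r\ge R$. Persson's formula for the bottom of the essential spectrum gives $\lambda_0\ge c_0$, and \eqref{Hardy} follows from Lemma \ref{nec}.
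\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\kappa=\phi'/\phi$ satisfies $\kappa'+\kappa^2=-\srad$. For $\chi\in C_c^\infty(0,\infty)$ this gives
$$\int\chi^2(\srad)_++\int(\chi\kappa-\chi')^2=\int\chi'^2+\int\chi^2(\srad)_- .$$
Taking cutoffs at scale $R$ and using \eqref{curv}, we get $\int_R^{2R}(|\srad|+\kappa^2+|\kappa'|)\lesssim1/R$. Hence Theorem \ref{T4} applies with $c_0=0$ and $W=0$. We also get $|\kappa|\lesssim1/r$, so the values of $\tau$ on $[R,2R]$ are comparable to each other.

It remains to show that (b) is equivalent to \eqref{Hardy} with $c_0=0$. By Muckenhoupt's criterion \cite{Mu}, the latter holds if and only if
\begin{equation}\label{Muck}
\sup_{R>0}\ I(R)\int_0^Rr^{-2}\tau^2dr<\infty,\qquad\text{where } I(R)=\int_R^\infty\tau^{-2}dr .
\end{equation}
Under (b) the two factors are $O(R/\tau(R)^2)$ and $O(\tau(R)^2/R)$; near the origin this uses $n\ge3$. So \eqref{Muck} holds. Conversely, \eqref{Muck} and the comparability just noted give $I(R)\approx R/\tau(R)^2=-RI'(R)$. Therefore $R^\delta I(R)$ is nonincreasing for some $\delta>0$, which is (b).
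\end{proof}

A \emph{logarithmico-exponential} function is one built from $r$ and real constants by arithmetic operations, $\exp$ and $\log$. These functions form a field stable under differentiation, and each of them is eventually monotone \cite{Ha}.

\begin{corol}\label{Lfun}
If $\phi$ is logarithmico-exponential for large $r$, then the conclusions of Theorem \ref{T4} hold with $c_0=\lambda_0$. If moreover $\phi'/\phi\to0$, then {\rm(b)} implies {\rm(c)}.
\end{corol}

\begin{proof}
By Lemma \ref{nec} we may assume \eqref{Hardy} with $c_0=\lambda_0$, and we must check the hypothesis of Theorem \ref{T4}. As above, $\lambda_0$ is the bottom of the essential spectrum, so $\lim Q=\lambda_0$. Testing $H_0\ge\lambda_0$ on $\chi(r/R)$ shows that the limit of $r^2(Q-\lambda_0)$ is not $-\infty$. If it is finite, take $W=0$.

Otherwise take $W=Q-\lambda_0$, which eventually decreases to $0$, and put $\theta=-rW'/W$. Then $\int^\infty\theta\,dr/r=\infty$. If $\lim\theta>0$, a constant $\vartheta$ will do. If $\theta$ decreases to $0$, then $r^2W\ge r$ for large $r$. Also $r^\eps\theta$ has a limit, which is infinite because the integral diverges. So $\vartheta(t)=\theta(\max(t,r_0))$ is suitable for large $r_0$.

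Finally, if $\phi'/\phi\to0$ then $Q\to0$ and $\lambda_0=0$. The implication from (b) to \eqref{Muck} used no curvature assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NLS}]
For $n\le d\le N$ we have $\gamma_d\gtrsim1$, so \eqref{weighted} implies \eqref{classical}. For other $d$, the weight $\gamma_d$ tends to $0$ at the origin or at infinity, and Proposition \ref{sharp} ii) below applies. The couple $(2+\alpha,2+\alpha)$ is $(4/\alpha)$-admissible. The usual contraction argument among radial functions in $L^{2+\alpha}(\RR\times M)$ gives the last assertion.
\end{proof}

\subsection{Optimality}

\begin{prop}\label{sharp}
Let $f=0$ and let $(p_1,q_1)=(p,q)$ be $d$-admissible, with $p<\infty$.
\begin{itemize}
\item[i)] If $\phi'$ takes a negative value, then \eqref{classical} and \eqref{weighted} fail for nonradial data.
\item[ii)] Assume \eqref{curv}. The weight in \eqref{weighted} cannot be multiplied by a function tending to infinity at the origin or at infinity, even for radial data. If $\phi(r)/r\to\infty$, then for nonradial data $L^2(\Sph^{n-1})$ cannot be replaced by $L^\beta(\Sph^{n-1})$ with $\beta>2$, and \eqref{classical} fails when $d>n$.
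\item[iii)] Let $m>\frac1{n-1}$ and $\varpi(r)\to\infty$. There is a manifold with $\phi\sim Ar^m$ and $|\srad|\le\varpi(r)r^{-2}$ for large $r$, on which \eqref{weighted} fails for radial data.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that a solution of mass one keeps half of its mass in $[R,2R]\times\Gamma$ for $0\le t\le TR^2$, where $\Gamma\subset\Sph^{n-1}$. By H\"older's inequality,
\begin{equation}\label{lower}
\|r^{-(d-1)\sigma}w\|_{L^p_tL^q_r([R,2R],L^\beta_\omega)}\gtrsim T^{1/p}|\Gamma|^{1/\beta-1/2},\qquad\beta\ge2 .
\end{equation}

i) There is an interval $[r_0,r_1]\subset(0,\infty)$ on which the minimum of $\phi^{-2}$ is not attained at an endpoint. Let $\psi_\ell$ be the normalized first Dirichlet eigenfunction of $H_\ell$ there. Its eigenvalue is $E_\ell=\ell^2(\min\phi^{-2}+o(1))$, so near the endpoints the potential exceeds $E_\ell$ by $c\ell^2$. Two applications of \eqref{IMS} show that $\psi_\ell\to0$ in $H^1$ near the endpoints. For a suitable fixed cutoff $\chi$ we thus have $\|\chi\psi_\ell\|\to1$ and $\|(H_\ell-E_\ell)\chi\psi_\ell\|\to0$. By Duhamel's formula the corresponding solutions keep half of their mass in a fixed compact set for arbitrarily long times. This contradicts both estimates.

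ii) Let $\Gamma$ be the whole sphere, or a cap of radius at least $R/\phi(R)$. There is a normalized bump $u_0$ supported in $[R,2R]\times\Gamma$ with $\|\nabla u_0\|\lesssim1/R$. Since $\|e^{it\Delta_M}u_0-u_0\|^2\le2|t|\|\nabla u_0\|^2$, \eqref{lower} holds with $T\approx1$. The whole sphere gives the first claim, and arbitrarily small caps give the second. Caps of radius $R/\phi(R)$, with $\beta=q$, give $\|u\|_{L^pL^q(M)}\gtrsim R^{(d-n)\sigma}$, which is the third.

iii) We use a construction of Wigner--von Neumann type; compare \cite{Du}. Put $\mu=m(n-1)/2$, and fix $b\in C_c^\infty(1,2)$ equal to $1$ on some interval. For a large integer $j$ let $k=j^4$, and define $\theta$, $h_j$, $\varrho$ on $[1,2]$ by $\theta(1)=0$ and
$$\theta'=k+h_j\sin2\theta,\qquad h_j=\frac\mu r-2jb'\cos2\theta,\qquad\log\varrho=-\int_1^rh_j\cos2\theta .$$
The function $\psi=\varrho\sin\theta$ satisfies $(\partial_r-h_j)\psi=k\varrho\cos\theta$ and $(\partial_r+h_j)(\varrho\cos\theta)=-k\psi$. Hence $-\psi''+(h_j'+h_j^2)\psi=k^2\psi$.

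Writing $1=\theta'/k+O(j/k)$ and integrating by parts, we get $\int_1^rae^{il\theta}=O(\|a\|_{C^1}j/k)$ for $l=2,4$. Consequently
$$\log\varrho=jb+O(j^{-2}),\qquad\int_1^rh_j=\mu\log r+O(j^{-2}).$$
If $\chi\in C_c^\infty(1,2)$ equals $1$ on the support of $b$, then $\|\chi\psi\|\gtrsim e^j$, while $\chi\psi$ solves the eigenvalue equation up to an error $O(k)$.

Now choose $\phi$ so that, for large $r$, $\tau'/\tau=R_j^{-1}h_j(r/R_j)$ on disjoint intervals $[R_j,2R_j]$ and $\tau'/\tau=\mu/r$ elsewhere. Then $\phi\sim Ar^m$, because $\sum j^{-2}<\infty$. On the $j$-th interval $r^2|\srad|$ is bounded independently of $R_j$, so the curvature bound holds if $R_j$ grows fast enough. The rescaled functions $\chi\psi$ give \eqref{lower} with $\Gamma=\Sph^{n-1}$ and $T\approx e^jj^{-4}\to\infty$.
\end{proof}

\section{Global Strichartz estimates with a potential on the half-line}\label{S3}

This section contains the proof of Theorem \ref{T3}. We write $\|\cdot\|$ for the norm of $L^2(0,\infty)$. Implicit constants depend only on $C_P$, $\vartheta$, $\delta$ and the exponents.

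\subsection{Preliminary bounds}
On $J=[R,2R]$ we have $\sup_J|w|^2\le R^{-1}\int_J|w|^2+2\int_J|ww'|$. Summing over dyadic $R$ and using \eqref{H1},
\begin{equation}\label{formP}
\int|P||w|^2\le\tfrac12\|w'\|^2+C\|w/r\|^2 .
\end{equation}
Together with \eqref{H3} this gives
\begin{equation}\label{coer}
\hh[w]\approx\int|w'|^2+(W+r^{-2})|w|^2 .
\end{equation}
By \eqref{H2}, $W$ is strictly decreasing where it is positive. It tends to $0$, because there $-(\log W)'\ge\vartheta(W(1)r^2)/r$ for $r\ge1$, and the right side is not integrable.

Fix $s\in[1/4,1/2)$ and put
$$\zeta=(1+r)^{s-1},\qquad\zeta_1=(1+r^{-2})^{1/2}\zeta,\qquad\|w\|_X^2=\|\zeta w'\|^2+\|\zeta_1w\|^2 .$$
Let $Y$ be the Hilbert space with norm $\|w\|_Y=\|y\|_{H^s(\RR)}$, where $w(r)=r^{1/2}y(\log r)$. The dual norms of $X$ and $Y$ are taken for the $L^2$ pairing.

\begin{lemma}\label{emb}
For $0\le\sigma\le s$ we have $\|w\|_{Z_\sigma}\lesssim\|w\|_Y\lesssim\|w\|_X$.
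\end{lemma}

\begin{proof}
The first inequality is the Sobolev embedding, by \eqref{Z}. For the second, let $\chi_j=\chi(\cdot-j)$ be a smooth compactly supported partition of unity on $\RR$. Then $\|y\|_{H^s}^2\lesssim\sum_j\|\chi_jy\|_{H^s}^2$. In the $j$-th term use $\langle\xi\rangle^{2s}\le\beta^{2s}+\beta^{2s-2}\langle\xi\rangle^2$ with $\beta=1+e^j$. This yields
\[
\|y\|_{H^s}^2\lesssim\int(1+r)^{2s}r^{-2}|w|^2+(1+r)^{2s-2}|w'|^2\,dr\lesssim\|w\|_X^2.\qedhere
\]
\end{proof}

\subsection{Resolvent estimates}

\begin{prop}\label{res}
Let $z=E+i\eta$ with $|z|=1$ and $\eta\ne0$. If $g\in L^2$ has compact support in $(0,\infty)$, then $w=(H-z)^{-1}g$ satisfies $\|w\|_X\lesssim\|g/\zeta_1\|$.
\end{prop}

\begin{proof}
Put $S=\|w\|_X^2$, which is finite by \eqref{coer}, and $B=\|g/\zeta_1\|\,\|w\|_X$. We must show that $S\lesssim B$. Since $\int|gw|\le B$, pairing the equation with $w$ gives
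$$|\eta|\|w\|^2\le B,\qquad\hh[w]\le E\|w\|^2+B .$$
If $E\le1/2$, then $E\le-1/2$ or $|\eta|\ge1/2$, and so $S\lesssim\hh[w]+\|w\|^2\lesssim B$. From now on $1/2<E<1$. The same two inequalities and \eqref{coer} give
\begin{equation}\label{eta}
|\eta|\,\|w\|\,\|w'\|\lesssim B .
\end{equation}

\medskip\noindent\emph{Step 1: the elliptic region.}
Identity \eqref{IMS} is valid with $\chi=\zeta$, since $\zeta^2w$ belongs to the form domain. With \eqref{coer} and $|\zeta'|\le\zeta$ it gives, for some $C_0\ge1$,
\begin{equation}\label{cacc}
S+\int W\zeta^2|w|^2\le C_0\big(\|\zeta w\|^2+|\langle g,\zeta^2w\rangle|\big).
\end{equation}
Let $\Lambda=2C_0$, and define $a\ge\Lambda^{-1/2}$ by $W(a)+a^{-2}=\Lambda$. On $(0,a)$ we have $W+r^{-2}\ge2C_0$, so that part of $\|\zeta w\|^2$ is absorbed by the left side. Hence
\begin{equation}\label{step1}
S\lesssim\int_a^\infty\zeta^2|w|^2+B .
\end{equation}

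\medskip\noindent\emph{Step 2: the oscillatory region.}
Let $b$ be the least $r\ge a$ with $W(r)\le1/4$. Put
$$e=|w'|^2+(E-W)|w|^2,\qquad\Pi=\re(\bar ww').$$
These functions are locally absolutely continuous, and
\begin{align}
\label{de} e'&=|W'||w|^2+2P\,\Pi+\rho,\qquad\text{where }\rho=-2\re\big((g+i\eta w)\bar w'\big),\\
\label{dPi} \Pi'&=|w'|^2+(W+P-E)|w|^2-\re(g\bar w).
\end{align}
By \eqref{eta} and $a\gtrsim1$, we have $\int_{a/2}^\infty|\rho|\lesssim B$. Also $\int_{a/2}^\infty|P|\lesssim1$.

On $[b,\infty)$ we have $e\ge|w'|^2+\frac14|w|^2\ge|\Pi|$, so $-e'\le2|P|e+|\rho|$. There $e$ is integrable, hence tends to $0$ along a sequence going to infinity. Gronwall's lemma gives
\begin{equation}\label{step2}
\sup_{r\ge b}\big(|w|^2+|w'|^2\big)\lesssim B .
\end{equation}
As $\zeta\in L^2$, it follows that $\int_b^\infty\zeta^2|w|^2\lesssim B$.

It remains to treat $[a,b)$. There $1/4\le W\le\Lambda$, so by \eqref{H2} and $s<1/2$,
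\begin{equation}\label{force}
|W'|\ge\frac{\vartheta(\Lambda r^2)}{4r}\gtrsim\zeta^2\quad\text{on }[a,b).
\end{equation}
Let $K\ge4$ be a large constant, which will be fixed in the next step.

\medskip\noindent\emph{Step 3: the transition region when $a>K$.}
In this step implicit constants are independent of $K$. Let $e_*=\sup_{r\ge a/2}e(r)$, which is finite and nonnegative by Step 2. We claim that
\begin{equation}\label{claim}
|\Pi(r)|\lesssim r^{3/4}(S+e_*)+B\qquad\text{for }r\ge a/2 .
\end{equation}
Let $J=[r/2,2r]$. Since $s\ge1/4$, we have $\int_J|w|^2+|w'|^2\lesssim r^{3/2}S$. Consequently
\begin{equation}\label{loc}
\sup_J|w|^2\lesssim r^{3/2}S,\qquad\int_J|P||w|^2\lesssim r^{1/2}S,
\end{equation}
and there are $r_-\in[r/2,r]$ and $r_+\in[r,2r]$ with $|\Pi(r_\pm)|\lesssim r^{1/2}S$.

If $W(r)\le E$, then $|w'(r)|^2\le e_*$, and \eqref{claim} follows from \eqref{loc}. If $W(r)>E$, let $r_1\ge r$ be the smaller of $r_+$ and the point where $W=E$. In either case \eqref{claim} is already known at $r_1$. On $[r_-,r_1]$ we have $\Pi'\ge-|P||w|^2-|gw|$ by \eqref{dPi}. Therefore
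$$\Pi(r_-)-C(r^{1/2}S+B)\le\Pi(r)\le\Pi(r_1)+C(r^{1/2}S+B),$$
which proves the claim.

By \eqref{H1}, $\int_{a/2}^\infty|P|r^{3/4}\lesssim K^{-1/4}$. Integrating \eqref{de} from $r\ge a/2$ to infinity, we get
\begin{equation}\label{inte}
e(r)+\int_r^\infty|W'||w|^2\le CK^{-1/4}(S+e_*)+CB .
\end{equation}
For large $K$, taking the supremum over $r$ gives $e_*\lesssim S+B$.

Next apply \eqref{IMS} with $\chi=\chi_0(r/a)$, for a fixed nonzero $\chi_0\in C_c^\infty(1/2,1)$. Using \eqref{loc},
$$-\int\chi^2e\le\int(W-E)|\chi w|^2\le C(a^{1/2}S+B).$$
Since $\int\chi^2\approx a$, there is $r\in[a/2,a]$ with $-e(r)\le C(K^{-1/2}S+B)$. We use \eqref{inte} at this point, together with \eqref{force}, and obtain
$$\int_a^b\zeta^2|w|^2\lesssim K^{-1/4}S+B .$$
By \eqref{step1} and Step 2, $S\lesssim K^{-1/4}S+B$. We fix $K$ so large that this implies $S\lesssim B$.

\medskip\noindent\emph{Step 4: the transition region when $a\le K$.}
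Integrating \eqref{force} gives $\int_a^b\vartheta(\Lambda r^2)\,dr/r\le4\Lambda$. Since this integral diverges at infinity, $b$ is bounded in terms of $K$, $\Lambda$ and $\vartheta$. On $[a,b]$ the function $D=|w|^2+|w'|^2$ satisfies $|D'|\le(\Lambda+2+|P|)D+2|gw'|$. By \eqref{step2} and Gronwall's lemma, $D\lesssim B$ on $[a,b]$. Now \eqref{step1} gives $S\lesssim B$.
\end{proof}

\begin{corol}\label{resY}
For $g$ as above and all nonreal $z$, we have $\|(H-z)^{-1}g\|_Y\lesssim\|g\|_{Y'}$.
\end{corol}

\begin{proof}
The map $w\mapsto\lambda^{1/2}w(\cdot/\lambda)$ translates $y$, so it is an isometry of $Y$. It transforms the equation $(H-z)w=g$ into one with spectral parameter $z/\lambda^2$, potential $\lambda^{-2}(W+P)(\cdot/\lambda)$ and source $\lambda^{-3/2}g(\cdot/\lambda)$. Neither \eqref{H1}--\eqref{H3} nor $\|g\|_{Y'}$ changes. We may therefore assume $|z|=1$.

The dual of Proposition \ref{res} at $\bar z$ is $\|\zeta_1w\|\lesssim\|g\|_{X'}$. Since $\|\zeta^2w\|_X\lesssim\|w\|_X$, inequality \eqref{cacc}, which holds for all $|z|=1$, then gives $\|w\|_X\lesssim\|g\|_{X'}$. Lemma \ref{emb} concludes.
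\end{proof}

\subsection{Proof of the smoothing and Strichartz estimates}
We follow Kato's argument \cite{Ka}. Let $g\in C_c^\infty(\RR\times(0,\infty))$, and let $w_+$ be the solution that vanishes for large negative times. For $\eta>0$ and $z=E+i\eta$,
$$\int e^{izt}w_+\,dt=(z-H)^{-1}\int e^{izt}g\,dt.$$
Apply Corollary \ref{resY} and Plancherel's theorem in the Hilbert spaces $Y$ and $Y'$, and let $\eta\to0$. This gives $\|w_+\|_{L^2Y}\lesssim\|g\|_{L^2Y'}$. The same holds for the solution $w_-$ that vanishes for large positive times. Pairing $w_+-w_-=-i\int e^{-i(t-t')H}g(t')\,dt'$ with $g$, we get $\|\int e^{itH}g\,dt\|\lesssim\|g\|_{L^2Y'}$.

Let $0\le\sigma,\tilde\sigma\le s$. By Lemma \ref{emb}, density and duality, $e^{-itH}$ maps $L^2$ to $L^2Z_\sigma$. With Minkowski's inequality it follows that the Duhamel operator maps each of $L^1L^2$ and $L^2Z'_{\tilde\sigma}$ to each of $L^\infty L^2$ and $L^2Z_\sigma$. The case $\sigma=\tilde\sigma=0$ is i). For ii), choose $s\ge\max(1/d_1,1/d_2)$, take $\sigma=1/d_1$ and $\tilde\sigma=1/d_2$, and use complex interpolation of weighted Lebesgue spaces on each side. \qed

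\section{Classical Strichartz estimates for nonradial solutions}\label{S4}

We now prove Theorem \ref{T2}. Its assumptions imply \eqref{curv}, (b), $\phi\gtrsim r$ and $r\phi'\approx\phi$. Let $2^*=2n/(n-2)$. By interpolation, duality and the Christ--Kiselev lemma \cite{ChKi}, it is enough to bound $u=e^{it\Delta_M}u_0$ in $L^2(\RR,L^{2^*}(M))$.

\subsection{A known estimate for almost flat metrics}
The next statement is a special case of Tataru's global Strichartz estimate for small $C^2$ perturbations of the flat metric \cite{Ta}. That estimate allows sources in the dual local smoothing space, which for $n\ge3$ contains the elements of $L^2H^{-1/2}$ supported in the unit ball.

\begin{reftheo}\label{Tataru}
Let $n\ge3$. Let $(a^{ij}(x))$ be real, symmetric, equal to the identity at $0$ and outside the unit ball, and sufficiently close to the identity in $C^2$. If $v$ is supported in $\{|x|\le1\}$, then
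$$\|v\|_{L^2(\RR,L^{2^*})}\le C_n\|v(0)\|_{L^2}+C_n\|(i\partial_t+\partial_ia^{ij}\partial_j)v\|_{L^2(\RR,H^{-1/2})}.$$
\end{reftheo}

Let $\Omega_\rho=\{\rho\le r\le2\rho\}$ and $\tilde\Omega_\rho=\{\rho/2\le r\le4\rho\}$, and write $\|\cdot\|_\rho$ for the norm of $L^2(\RR\times\tilde\Omega_\rho)$. We claim that, uniformly in $\rho>0$,
\begin{equation}\label{annulus}
\|u\|^2_{L^2L^{2^*}(\Omega_\rho)}\lesssim\|u_0\|^2_{L^2(\tilde\Omega_\rho)}+\|u/r\|_\rho\big(\|\nabla u\|_\rho+\|u/r\|_\rho\big).
\end{equation}
Divide lengths by $\rho$ and time by $\rho^2$. Then $\tilde\Omega_\rho$ becomes a warped product over a sphere of radius $\phi(\rho)/\rho\gtrsim1$. The warping factor $\phi(\rho\,\cdot)/\phi(\rho)$ and its inverse are bounded in $C^2$. So $\Omega_\rho$ is covered, with bounded overlap, by coordinate balls of a fixed small radius in which, after a dilation, the inverse metric extends to a matrix as in Theorem \ref{Tataru}.

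Apply the theorem to $\chi u$, where $\chi$ is a cutoff to one of these balls. The source is a first order operator applied to $\tilde\chi u$, with $\tilde\chi$ a slightly larger cutoff. Its coefficients are bounded, and the leading ones are uniformly Lipschitz. Its squared $H^{-1/2}$ norm is thus at most $C\|\tilde\chi u\|_{L^2}\|\tilde\chi u\|_{H^1}$. Summing over the balls, with $2^*\ge2$ and Cauchy--Schwarz, gives \eqref{annulus}.

\subsection{Localization and smoothing effect}
Let $\nu$ be the operator equal to $\ell+\frac{n-2}2$ on harmonics of degree $\ell$. Since $\phi\gtrsim r$,
$$H_\ell=-\partial_r^2+U+P,\qquad U=\nu^2\phi^{-2},\qquad|P|\lesssim r^{-2}.$$
We use the Littlewood--Paley inequality $\|\sum u_j\|^2\lesssim\sum\|u_j\|^2$ in $L^2L^{2^*}(M)$ twice. It holds for smooth dyadic decompositions in the time frequency \cite{BCP} and in $\nu$ \cite{SeSo}, by the square function estimates and Minkowski's inequality. On solutions, the first is a spectral decomposition of $-\Delta_M$, and $0$ is not an eigenvalue by \eqref{Hardy}. We may therefore assume that $\|u_0\|_{L^2}=1$ and that $u_0$ is spectrally supported where
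$$\lambda^2/2\le-\Delta_M\le2\lambda^2,\qquad L/2\le\nu\le2L,$$
for some $\lambda>0$ and $L\ge1/2$. All constants below are independent of $\lambda$ and $L$.

Let $w=\tau u$, and let $\|\cdot\|$ now denote the norm of $L^2(dt\,dr\,d\omega)$. As in the proof of Theorem \ref{T4}, Theorem \ref{T3} gives $\|w/r\|\lesssim1$. Write $w=\int e^{-itE}\hat w\,dE$. Then $\hat w$ is supported in $\lambda^2/2\le E\le2\lambda^2$ and solves $\hat w''=(U+P-E)\hat w$. By \eqref{IMS}, any cutoff with $|\chi|+r|\chi'|\lesssim1$ satisfies
\begin{equation}\label{ell}
\int\Big(|(\chi\hat w)'|^2+(U-E)|\chi\hat w|^2\Big)\,dE\,dr\,d\omega=O(1).
\end{equation}
Here and below, expressions involving $\nu$ are read on each harmonic and then summed. Truncations of $\chi=\min(r/\rho,\rho/r)$ give $\|1_{r\ge\rho/4}\,w'/r\|\lesssim\lambda+1/\rho$.

Let $a=a_0(r/\rho)$, where $a_0$ is smooth, nondecreasing, zero on $[0,1/4]$, constant near infinity, and $a_0'>0$ on $[1/2,4]$. The Morawetz identity reads
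$$\frac d{dt}\im\int a\bar ww'=\int2a'|w'|^2-aU'|w|^2-\tfrac12a'''|w|^2+P\,(a|w|^2)'.$$
The quantity being differentiated is $O(\lambda)$, by \eqref{coer}. By the preceding bounds, the time integrals of the last two terms are $O(\lambda+1/\rho)$. Also $-U'\gtrsim U/r$, by \eqref{NT}. Hence the integral of $|w'|^2+U|w|^2$ over $\rho/2\le r\le4\rho$ is $O(1+\lambda\rho)$. Using \eqref{ell} once more,
\begin{equation}\label{LS}
\int_{\rho\le r\le2\rho}\Big(|w'|^2+(U+\lambda^2)|w|^2\Big)\,dt\,dr\,d\omega\lesssim1+\lambda\rho .
\end{equation}
Note also that $\int\tau^2|\nabla u|^2d\omega\lesssim\int\big(|w'|^2+(U+r^{-2})|w|^2\big)d\omega$.

\subsection{The inner region}
Let $R$ be the least radius such that $\lambda R\ge1$ and $\lambda\phi(R)\ge L$. Let $K$ be a large constant, to be fixed in \S\ref{outer}. By \eqref{NT}, $\phi(Kr)\ge K^c\phi(r)$ for some $c>0$.

On $r\le2R/K$ we have $E\le U/2+2r^{-2}$, because either $R=1/\lambda$ or $\phi(R)=L/\lambda$. So \eqref{ell} shows that $\nabla u$ is $O(1)$ in $L^2(\RR\times\{r\le R/K\})$. By Cauchy--Schwarz, the right sides of \eqref{annulus} have a bounded sum over dyadic $\rho\le R/(4K)$.

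There are $O(\log K)$ other dyadic $\rho\le KR$. For each of them, \eqref{LS} and $\|w/r\|\lesssim1$ give $\|u/r\|_\rho\lesssim(1+\lambda\rho)^{-1/2}$ and $\|\nabla u\|_\rho\lesssim(1+\lambda\rho)^{1/2}$. Therefore
$$\|u\|_{L^2L^{2^*}(r\le KR)}\le C_K.$$

\subsection{The outer region}\label{outer}
For $r\ge KR$ we have $\eps(r):=L^2/(\lambda\phi(r))^2\le\eps_0:=K^{-2c}$.

\medskip\noindent\emph{Step 1: reduction to a model operator.}
Put
$$k=(E-U)^{1/2}\approx\lambda,\qquad\Phi=\int_{KR}^rk,\qquad\alpha_\pm=\tfrac12e^{\mp i\Phi}\big(\hat w\mp i\hat w'/k\big).$$
Then $\hat w=e^{i\Phi}\alpha_++e^{-i\Phi}\alpha_-$ and $\alpha_\pm'=\pm\frac i2e^{\mp i\Phi}\big(k'k^{-2}\hat w'-Pk^{-1}\hat w\big)$. So $\alpha=(\alpha_+,\alpha_-)$ satisfies, in the norm of $\mathcal H=L^2(dE\,d\omega)$,
$$\|\alpha'(r)\|_{\mathcal H}\lesssim\big(\lambda^{-1}r^{-2}+|\eps'(r)|\big)\|\alpha(r)\|_{\mathcal H}.$$
The coefficient has a bounded integral over $[KR,\infty)$. By \eqref{LS}, $\|\alpha(r)\|_{\mathcal H}^2\lesssim1/\lambda$ at some $r\in[KR,2KR]$. Gronwall's lemma gives
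\begin{equation}\label{BV}
\|\alpha(KR)\|_{\mathcal H}+\int_{KR}^\infty\|\alpha'\|_{\mathcal H}\,dr\lesssim\lambda^{-1/2}.
\end{equation}

Fix a real $\beta\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. For $h\in\mathcal H$ set
$$T(t)h=1_{r\ge KR}\,\lambda^{-1/2}\tau^{-1}\int e^{-itE+i\Phi}\beta(E/\lambda^2)\beta(\nu/L)h(E)\,dE .$$
The contribution of $\alpha_+$ to $u$ is
$$\lambda^{1/2}\Big(T(t)\alpha_+(KR)+\int_{KR}^\infty1_{r>\rho}\,T(t)\alpha_+'(\rho)\,d\rho\Big).$$
That of $\alpha_-$ has the same form after complex conjugation and time reversal. By \eqref{BV} and Minkowski's inequality, it suffices to bound $T$ from $\mathcal H$ to $L^2L^{2^*}(M)$. By the theorem of Keel and Tao \cite{KeTa}, this follows from
\begin{equation}\label{KT}
\|T(t)\|_{\mathcal H\to L^2(M)}\lesssim1,\qquad\|T(t)T(t')^*\|_{L^1(M)\to L^\infty(M)}\lesssim|t-t'|^{-n/2}.
\end{equation}

\medskip\noindent\emph{Step 2: the kernel.}
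By symmetry we consider radii $r>r'\ge KR$. Put
$$s=\lambda^2(t-t'),\qquad A=\lambda(r-r'),\qquad B=\lambda\int_{r'}^r\eps=\frac{L^2}\lambda\int_{r'}^r\phi^{-2}\le\eps_0A .$$
The kernel of $T(t)T(t')^*$ is $\mathcal K(\omega,\omega')/(\tau(r)\tau(r'))$, where $\mathcal K$ is the kernel of $F(\nu/L)$ on the sphere and
\begin{gather*}
F(y)=\lambda\beta(y)^2\int e^{i(\Psi(x,y)-sx)}\beta(x)^2dx,\\
\Psi=\lambda\int_{r'}^r\sqrt{x-y^2\eps(\rho)}\,d\rho=A\sqrt x-B\,G(x,y),\qquad G=\frac{y^2}{2\sqrt x}+O(\eps_0).
\end{gather*}
Errors $O(\eps_0)$ are understood with all derivatives, for $x\in[1/32,32]$ and $y\in[1/8,8]$.

The assumption on $\phi(r)/r$ enters through two inequalities:
\begin{equation}\label{geom}
B\lesssim\eps_0^{1/2}L,\qquad L^2A/B\lesssim\lambda^2\phi(r)\phi(r').
\end{equation}
The first follows from $\int_{r'}^\infty\phi^{-2}\lesssim r'\phi(r')^{-2}\lesssim\phi(r')^{-1}$. The second says that $\phi(r)\phi(r')\int_{r'}^r\phi^{-2}\gtrsim r-r'$. This is clear for $r\le2r'$. For $r\ge2r'$ the left side is $\gtrsim r'\phi(r)/\phi(r')\gtrsim r$.

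By \eqref{geom}, the second bound in \eqref{KT} follows from
\begin{equation}\label{goal}
|\mathcal K|\lesssim\lambda|s|^{-n/2}L^{n-1}(A/B)^{(n-1)/2}.
\end{equation}
If $s/A\notin[1/8,2]$, then $|\partial_x\Psi-s|\gtrsim A+|s|$ on the support, and integration by parts gives $|F|\lesssim\lambda(1+A+|s|)^{-n}$. The same bound is trivial if $s/A\in[1/8,2]$ and $A\le1$. Since $|\mathcal K|\lesssim L^{n-1}\sup|F|$, we get \eqref{goal} in these cases. Taking $s=0$ and applying Schur's test on each harmonic, we also get the first bound in \eqref{KT}.

Suppose now that $A\ge1$ and $s/A\in[1/8,2]$. For small $\eps_0$ the phase has a single critical point $x_c(y)=A^2/(4s^2)+O(\eps_0)$, and its second derivative is of size $A$. The derivative of the critical value is $-B\,\partial_yG(x_c,y)$. Stationary phase with the parameter $y$ gives
$$F(y)=\lambda A^{-1/2}e^{-iB\theta(y)}b(y),\qquad\theta(y)=\frac sA\,y^2+O(\eps_0),$$
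where $b$ is supported in $[1/4,4]$ and has uniformly bounded derivatives. Since $s\approx A$, it remains to show that the kernel of $e^{-iB\theta(\nu/L)}b(\nu/L)$ is $O(L^{n-1}B^{-(n-1)/2})$.

\medskip\noindent\emph{Step 3: dispersion on the sphere.}
The required bound is trivial for $B\le1$, so by \eqref{geom} we may assume that $L$ is large. By the Mehler--Dirichlet formula \cite[(18.10.1)]{DLMF}, the kernel of the projection onto harmonics of degree $\ell$, at angular distance $\delta\le\pi/2$, is
$$c_nD(\nu)(\sin\delta)^{3-n}\int_{-\delta}^\delta e^{i\nu v}(\cos v-\cos\delta)^{\frac{n-4}2}dv=D(\nu)\int_{\Sph^{n-2}}e^{i\nu\delta\eta_1}a(\delta,\eta_1)\,d\eta .$$
Here the multiplicity $D$ is a polynomial of degree $n-2$, we have substituted $v=\delta\eta_1$, and $a$ is smooth on $[0,\pi/2]\times[-1,1]$. At distance $\pi-\delta$ the kernel is multiplied by $(-1)^\ell$.

Apply Poisson summation in $\ell$ and put $\xi=\nu\eta/L$. The kernel to be estimated is bounded by
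$$L^{n-1}\sum_{j\in\mathbb Z}\Big|\int_{\RR^{n-1}}e^{i(L\delta\xi_1+\pi jL|\xi|-B\theta(|\xi|))}\,\tilde b(\xi)\,d\xi\Big|,$$
where $\tilde b$ is supported in $1/4\le|\xi|\le4$ and has uniformly bounded derivatives.

For $j\ne0$ and $\eps_0$ small, \eqref{geom} shows that the gradient of the phase is at least $L|j|$. These integrals are therefore $O((L|j|)^{-n})$, and their sum is $O(B^{-(n-1)/2})$. For $j=0$, the function $\theta(|\xi|)$ is a small perturbation of $(s/A)|\xi|^2$. Stationary phase gives $O(B^{-(n-1)/2})$, uniformly in the linear term. Fixing $K$ so large that $\eps_0$ is as small as required, we obtain \eqref{goal}. This completes the proof of Theorem \ref{T2}. \qed

\end{document}
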